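\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Mh}{\mathcal{M}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\II}[1]{\mathbf{1}_{\{#1\}}}
\DeclareMathOperator*{\esup}{ess\,sup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[A short proof for sequential change diagnosis]
{A short proof of optimality in Bayesian sequential change diagnosis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  In sequential change diagnosis one must announce that the law of a
  random sequence has changed and name the new law.  Dayanik, Goulding,
  and Poor showed that the Bayes risk is minimized by stopping when the
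  posterior distribution first enters a union of closed convex sets,
  one for each alternative.  A short, self-contained proof is given,
  with no additional assumptions.  The shape of the sets follows from
  the linearity of the risk in the prior.  Optimality follows from the
  easy half of the optimality equation alone.  Backward induction,
  fixed-point arguments, and the general theory of optimal stopping are
  not used.  The full optimality equation and value iteration are
  obtained afterwards, together with a geometric bound on the
  truncation error.
\end{abstract}

\maketitle

\section{Introduction}

Sequential change diagnosis concerns observations $X_1,X_2,\ldots$ whose
density switches, at a hidden time $\theta$, from $f_0$ to one of $M$
known densities $f_1,\ldots,f_M$.  The observer chooses when to raise an
alarm and which density to report, and pays for delay, for a false
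alarm, and for a wrong report.  A typical application is a machine with
several failure modes, each of which calls for a different repair.

The problem contains the change detection problem of Shiryaev \cite{Sh}
and the sequential testing problem of Wald and Wolfowitz \cite{WW} and
Arrow, Blackwell, and Girshick \cite{ABG}.  Nikiforov \cite{Ni} and Lai
\cite{Lai} studied non-Bayesian versions; see Warner and Fellouris
\cite{WF} for later work.  Dayanik, Goulding, and Poor \cite{DGP} solved
the Bayesian version with a geometric change time.  Their solution
consists of two theorems.  One describes the stopping region
\cite[Theorem 4.13]{DGP}, and the other shows that its entrance time is
optimal and has finite mean \cite[Theorem 4.15]{DGP}.  We reprove both
in full.

The proof in \cite{DGP} follows the Snell envelope method of Chow,
Robbins, and Siegmund \cite{CRS}.  The shortest alternative known to us
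is the usual dynamic programming argument, versions of which appear in
Bertsekas \cite{Be}, Krishnamurthy \cite{Kr}, and Novikov \cite{No}.  It
solves the finite-horizon problems by backward induction, passes to the
limit in the recursion, shows by truncation that the limit is the
minimum risk, and verifies that the entrance time attains it.
Concavity and continuity are commonly carried through the recursion by
further inductions.  Peng, Stachurski, and Yang \cite{PSY} recently gave
an order-theoretic treatment of undiscounted stopping, under an
assumption that can fail here; see Section~\ref{sec:cases}.

Our proof keeps only the truncation estimate and the final verification.
We work throughout with the minimum risk $V$ itself.  Then no strategy
does better than $V$, by definition, and it remains to bound the risk of
one strategy from above.  For this it suffices to know that
\[
  V\ \ge\ \min\{\text{cost of stopping},\
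  \text{cost of one more step}+\text{expected next value of }V\}.
\]
This inequality is immediate, because what is left of a strategy after
one observation is again a strategy.  The opposite inequality is the one
that takes work.  It requires nearly optimal continuations to be joined
measurably, which is the job done by essential suprema or backward
induction in the arguments above.  We do not need it for either theorem.

The ingredients are classical, and the contribution is this shorter way
of combining them.  Linearity in the prior, and restarting with the
posterior as a new prior, go back to \cite{WW,ABG}; see also Lehmann
\cite[Chapter 3]{Le}.  That a one-step inequality bounds the total cost
of a policy when costs are nonnegative is a principle of Strauch's
negative dynamic programming \cite{St}; see also \cite[Chapter 4]{Be}.
The truncation estimate is that of \cite[Proposition 4.10]{DGP}, and the
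hidden Markov description of the model appears in Dayanik and Goulding
\cite{DG}.  Everything we use from these sources is proved below.

In Section~\ref{sec:problem} we state the problem for an arbitrary
prior.  In Section~\ref{sec:posterior} we express the remaining risk of
a strategy through the posterior.  Section~\ref{sec:solution} contains
the two theorems.  Section~\ref{sec:cases} gives consequences for
computation and some special cases, none of which is needed for the
theorems.  The proofs are in the Appendix.

\section{Problem statement}\label{sec:problem}

Let $\Mh\triangleq\{1,\ldots,M\}$, and let $f_0,\ldots,f_M$ be
probability densities with respect to a $\sigma$-finite measure $m$ on
an arbitrary measurable space $E$.  The change time $\theta$ and the
change type $\mu$ are independent, with
\[
  \P\{\theta=0\}=p_0,\qquad
  \P\{\theta=t\}=(1-p_0)(1-p)^{t-1}p,\quad t\ge1,\qquad
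  \P\{\mu=i\}=\nu_i,\quad i\in\Mh,
\]
where $p_0\in[0,1]$, $p\in(0,1)$, and $\nu_i>0$.  Put $Z_n=0$ for
$n<\theta$ and $Z_n=\mu$ for $n\ge\theta$.  Then $Z=(Z_n)_{n\ge0}$ is a
Markov chain that leaves $0$ for $i\in\Mh$ with probability $p\nu_i$ and
stays in $i$ forever.  Given $Z$, the observations $X_n$, $n\ge1$, are
independent, and $X_n$ has density $f_{Z_n}$.

Let $S^M$ be the simplex of probability vectors
$\pi=(\pi_0,\ldots,\pi_M)$, with vertices $e_0,\ldots,e_M$.  On the
space of paths of $(Z,X)$, let $\P_\pi$ be the law of this model when
$Z_0$ has distribution $\pi$.  Thus
\begin{equation}\label{eq:mix}
  \P_\pi=\sum_{i=0}^M\pi_i\,\P_{e_i},
\end{equation}
and the original problem has $\pi=(1-p_0,p_0\nu_1,\ldots,p_0\nu_M)$.

Write $\F_n\triangleq\sigma(X_1,\ldots,X_n)$, with $\F_0$ trivial.  A
\emph{strategy} $\delta=(\tau,d)$ is a pair of functions of $X$, with
values in $\{0,1,\ldots,\infty\}$ and $\Mh$, such that
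$\{\tau=n,d=j\}\in\F_n$ for all finite $n$ and all $j$.  Delay costs
$c>0$ per period.  Reporting $j$ while $Z$ is in state $i$ costs
$a_{ij}\ge0$, where $a_{jj}=0$; the $a_{0j}$ are the false-alarm costs.
The \emph{Bayes risk} is
\[
  R(\pi,\delta)\triangleq
  \E_\pi\bigl[c(\tau-\theta)^++\II{\tau<\infty}\,a_{Z_\tau d}\bigr].
\]
Since $\tau\le(\tau-\theta)^++\theta$ and $\E_\pi\theta=\pi_0/p$, every
strategy satisfies
\begin{equation}\label{eq:mean}
  \E_\pi\tau\le\frac{R(\pi,\delta)}{c}+\frac1p .
\end{equation}
The minimum risks with and without a deadline $N$ are
\[
  V^N(\pi)\triangleq\inf_{\delta:\ \tau\le N}R(\pi,\delta),
  \qquad
  V(\pi)\equiv V^\infty(\pi)\triangleq\inf_\delta R(\pi,\delta).
\]
These are the functions $V_0^N$ and $V_0$ of \cite{DGP}.  The problem is
to find a strategy that attains $V(\pi)$.

\section{Posterior analysis and the restart identity}
\label{sec:posterior}

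Define
\[
  D_0(\pi,x)\triangleq(1-p)\pi_0f_0(x),\qquad
  D_i(\pi,x)\triangleq(\pi_i+\pi_0p\nu_i)f_i(x),\quad i\in\Mh,
\]
and $D\triangleq D_0+\cdots+D_M$.  Let
$\Phi(\pi,x)\triangleq(D_0,\ldots,D_M)(\pi,x)/D(\pi,x)$, with
$\Phi(\pi,x)\triangleq\pi$ if $D(\pi,x)=0$.  Given the prior $\pi$, we
define on every path
\begin{equation}\label{eq:filter}
  \Pi_0\triangleq\pi,\qquad \Pi_{n+1}\triangleq\Phi(\Pi_n,X_{n+1}).
\end{equation}
For a bounded Borel function $f$ on $S^M$, put
\[
  (\T f)(\pi)\triangleq\E_\pi f(\Pi_1)
  =\int_E f(\Phi(\pi,x))\,D(\pi,x)\,m(dx).
\]

\begin{proposition}\label{P:posterior}
  Under $\P_\pi$, conditionally on $\F_n$, the state $Z_n$ has
  distribution $\Pi_n$, and the shifted path
  $\bigl((Z_{n+k})_{k\ge0},(X_{n+k})_{k\ge1}\bigr)$ has law
  $\P_{\Pi_n}$.  In particular,
  $\E_\pi[f(\Pi_{n+1})\mid\F_n]=(\T f)(\Pi_n)$.
\end{proposition}

The posterior costs of waiting, of reporting $j$, and of the best report
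are
\[
  g(\pi)\triangleq c(1-\pi_0),\qquad
  h_j(\pi)\triangleq\sum_{i=0}^M\pi_ia_{ij},\qquad
  h(\pi)\triangleq\min_{j\in\Mh}h_j(\pi).
\]
The \emph{best report} at $\pi$ is the least $j$ with $h_j(\pi)=h(\pi)$.

Suppose that $\delta=(\tau,d)$ has $\tau\ge n$.  Fixing the first $n$
observations at $x\in E^n$ leaves the strategy
\[
  \delta^x(y)\triangleq\bigl(\tau(x,y)-n,\ d(x,y)\bigr),
  \qquad y=(y_1,y_2,\ldots).
\]
It is a strategy because sections of measurable sets are measurable.
For $n=0$ it is $\delta$ itself.

\begin{proposition}[Restart identity]\label{P:restart}
  If $\tau\ge n$, then $\P_\pi$-almost surely
  \begin{equation}\label{eq:restart}
    \E_\pi\Bigl[\,\sum_{n\le k<\tau}g(\Pi_k)
    +\II{\tau<\infty}h_d(\Pi_\tau)\Bigm|\F_n\Bigr]
    =R\bigl(\Pi_n,\delta^{(X_1,\ldots,X_n)}\bigr).
  \end{equation}
\end{proposition}

The case $n=0$ is a formula for $R(\pi,\delta)$.  Comparing it with the
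case $n=1$ gives
\begin{equation}\label{eq:step}
  R(\pi,\delta)=g(\pi)+\E_\pi R(\Pi_1,\delta^{X_1})
  \qquad\text{whenever }\tau\ge1.
\end{equation}

\section{Solution via a one-sided inequality}\label{sec:solution}

\subsection{Regularity of the value function}

Because $\F_0$ is trivial, a strategy either has $\tau\ge1$ everywhere,
or stops at once with a constant report $j$ and has risk $h_j(\pi)$.
Hence
\[
  h=V^0\ge V^1\ge\cdots\ge V\ge0 .
\]
Let $\|h\|\triangleq\max_{S^M}h$ and $K\triangleq\|h\|/c+1/p$.

\begin{proposition}\label{P:value}
  The functions $V^N$ and $V$ are concave and continuous on $S^M$, and
  $V\le V^N\le V+\|h\|K/N$ for every $N\ge1$.
\end{proposition}

\subsection{The optimality inequality}

With the convention $\infty-1=\infty$, the next statement covers both
finite and infinite horizons.

\begin{lemma}\label{L:half}
  For $1\le N\le\infty$, we have $V^N\ge\min\{h,\ g+\T V^{N-1}\}$.
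\end{lemma}

\subsection{The stopping region and an optimal strategy}

For $0\le N\le\infty$ and $j\in\Mh$, define the subsets
\[
  \Gamma_N\triangleq\{V^N=h\},\qquad
  \Gamma_N^{(j)}\triangleq\{V^N=h=h_j\}
\]
of $S^M$.  We omit the subscript when $N=\infty$.

\begin{theorem}\label{T:region}
  For each $j\in\Mh$, the sets $\Gamma_N^{(j)}$, $0\le N\le\infty$, are
  closed and convex, they decrease with $N$, and
  \[
    \Gamma^{(j)}=\bigcap_{1\le N<\infty}\Gamma_N^{(j)}
    \supseteq\bigl\{h_j\le\min\{h,g\}\bigr\}\ni e_j .
  \]
  The sets $\Gamma_N$ decrease from $\Gamma_0=S^M$, and
  \[
    \Gamma=\bigcap_{1\le N<\infty}\Gamma_N
    =\bigcup_{j\in\Mh}\Gamma^{(j)}\supsetneq\{e_1,\ldots,e_M\}.
  \]
\end{theorem}

Let $\delta_\pi^*=(\sigma,d^*)$ be the strategy with
\[
  \sigma\triangleq\inf\{n\ge0:\Pi_n\in\Gamma\}
\]
that makes the best report at $\Pi_\sigma$.  Thus
$\Pi_\sigma\in\Gamma^{(d^*)}$ on $\{\sigma<\infty\}$.  By
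\eqref{eq:restart}, any other way of breaking ties gives the same risk.

The optimality theorem of \cite{DGP} also makes an assertion about the
Snell envelope.  To state it, put
\[
  A_n\triangleq\sum_{k<n}g(\Pi_k),\qquad
  Y_n\triangleq-A_n-h(\Pi_n),\qquad
  \gamma_n\triangleq\esup_{\tau\in C_n}\E_\pi[Y_\tau\mid\F_n],
\]
where $C_n$ is the set of stopping times $\tau\ge n$ with
$\E_\pi\tau<\infty$.  By \eqref{eq:mean} and \eqref{eq:restart}, these
are exactly the almost surely finite $\tau\ge n$ for which $Y_\tau$ is
integrable, as in \cite{DGP}.

\begin{theorem}\label{T:optimal}
  The following hold for every prior $\pi\in S^M$.
  \begin{itemize}
  \item[(a)] We have $\gamma_n=-A_n-V(\Pi_n)$ almost surely, and
    $(\gamma_{n\wedge\sigma},\F_n)_{n\ge0}$ is a martingale.
  \item[(b)] The strategy $\delta_\pi^*$ is optimal:
    $R(\pi,\delta^*_\pi)=-\E_\pi Y_\sigma=V(\pi)$.
  \item[(c)] $\E_\pi\sigma\le K<\infty$.
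  \end{itemize}
\end{theorem}

\section{Computation and special cases}\label{sec:cases}

\subsection{Value iteration}

Once explicit optimal strategies are available, there is no difficulty
in using them as continuations.  This supplies the inequality opposite
to Lemma~\ref{L:half}, and shows that $V^N$ can be computed by $N$
iterations starting from $h$.

\begin{corollary}\label{C:bellman}
  For $0\le N\le\infty$, stopping at
  $\sigma_N\triangleq\inf\{n\ge0:\Pi_n\in\Gamma_{N-n}\}$ with the best
  report attains $V^N(\pi)$.  For $1\le N\le\infty$,
  \[
    V^N=\min\{h,\ g+\T V^{N-1}\}.
  \]
\end{corollary}

The error bound of order $1/N$ in Proposition~\ref{P:value} is the one
given in \cite{DGP}.  A standard drift argument, of the kind found in
Meyn and Tweedie \cite{MT}, turns Lemma~\ref{L:half} into a geometric
bound.  Note that $K\ge1/p>1$.

\begin{corollary}\label{C:rate}
  For every $\pi\in S^M$ and every finite $N\ge0$,
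  \[
    \P_\pi\{\sigma>N\}\le K\Bigl(1-\frac1K\Bigr)^N,\qquad
    0\le V^N(\pi)-V(\pi)\le\|h\|K\Bigl(1-\frac1K\Bigr)^N .
  \]
\end{corollary}

\subsection{Change detection and hypothesis testing}

If $M=1$, then $\Gamma$ is a closed segment containing $e_1$.  So
$\sigma$ is the first time the posterior probability of a change reaches
a threshold, which is Shiryaev's rule \cite{Sh}.  If $p_0=1$, then $\Pi$
stays in the face $\{\pi_0=0\}$, where $g=c$, and we obtain the Bayes
sequential test of $M$ simple hypotheses \cite{ABG}.

\subsection{Indistinguishable alternatives}

The densities need not be distinct.  Take $M=2$, $f_1=f_2$,
$a_{12}=a_{21}>2c$, and $\pi=(0,\frac12,\frac12)$.  Then $\Pi_n=\pi$ for
all $n$, and $h(\pi)>g(\pi)$.  The set $\{h\le g\}$ is never reached,
whereas the stopping theorem of \cite[Section 4.1]{PSY} assumes that it
is reached almost surely from every state.  Theorem~\ref{T:optimal}
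still applies, and gives $\sigma=0$.

\appendix
\section{Proofs}

\subsection{Proof of Proposition \ref{P:posterior}}

Given $Z_0,\ldots,Z_n$ and $X_1,\ldots,X_n$, the shifted path has law
$\P_{e_{Z_n}}$, by the definition of the model.  Suppose that $Z_n$ has
conditional distribution $\Pi_n$ given $\F_n$, as it does for $n=0$.
Averaging over $Z_n$ and using \eqref{eq:mix}, we see that the shifted
path has conditional law $\P_{\Pi_n}$.  In particular,
$(Z_{n+1},X_{n+1})$ has conditional density $(i,x)\mapsto D_i(\Pi_n,x)$.
By Bayes' formula, the distribution of $Z_{n+1}$ given $\F_{n+1}$ is
$\Phi(\Pi_n,X_{n+1})=\Pi_{n+1}$, which completes the induction.  The
last assertion holds because $X_{n+1}$ has conditional density
$D(\Pi_n,\cdot)$.  \qed

\subsection{Proof of Proposition \ref{P:restart}}

Both sides equal $\E_\pi[L\mid\F_n]$, where
\[
  L\triangleq\sum_{k\ge n}\Bigl(c\,\II{\tau>k}\II{Z_k\ne0}
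  +\sum_{j\in\Mh}\II{\tau=k,\,d=j}\,a_{Z_kj}\Bigr)
\]
is the loss incurred from time $n$ on.  For the left side, condition the
$k$th term, which is nonnegative, on $\F_k$.  This replaces
$c\II{Z_k\ne0}$ by $g(\Pi_k)$ and $a_{Z_kj}$ by $h_j(\Pi_k)$.  For the
right side, note that when $(X_1,\ldots,X_n)=x$, the variable $L$ is the
total loss of $\delta^x$ along the shifted path.  The conditional law of
that path is $\P_{\Pi_n}$.  \qed

\subsection{Proof of Proposition \ref{P:value}}

If $\tau\le N<\infty$, then \eqref{eq:mix} gives
$R(\pi,\delta)=\sum_i\pi_iR(e_i,\delta)$, with coefficients in
$[0,\,cN+\max_{i,j}a_{ij}]$.  So $V^N$ is an infimum of linear functions
with a common Lipschitz constant, and is therefore concave and
continuous.

Now fix $\pi$ and any strategy $\delta$.  On $\{\tau>N\}$, modify
$\delta$ so that it stops at $N$ with the best report.  By
\eqref{eq:restart} with $n=0$,
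\begin{equation}\label{eq:trunc}
  V^N(\pi)\le R(\pi,\delta)+\|h\|\,\P_\pi\{\tau>N\}.
\end{equation}
By Markov's inequality and \eqref{eq:mean}, the probability is at most
$(R(\pi,\delta)/c+1/p)/N$.  Letting $R(\pi,\delta)$ decrease to
$V(\pi)\le\|h\|$ gives the stated bound.  Hence $V^N\to V$ uniformly,
and $V$ is concave and continuous.  \qed

\subsection{Proof of Lemma \ref{L:half}}

A strategy that stops at once has risk at least $h(\pi)$.  If instead
$1\le\tau\le N$, then every $\delta^x$, $x\in E$, has deadline $N-1$, so
$R(\Pi_1,\delta^{X_1})\ge V^{N-1}(\Pi_1)$.  The function $V^{N-1}$ is
Borel by Proposition~\ref{P:value}, and \eqref{eq:step} gives
$R(\pi,\delta)\ge g(\pi)+(\T V^{N-1})(\pi)$.  Take the infimum over
$\delta$.  \qed

\subsection{Proof of Theorem \ref{T:region}}

Since $V^N\le h\le h_j$, we have
\[
  \Gamma_N=\{V^N\ge h\},\qquad \Gamma_N^{(j)}=\{V^N-h_j\ge0\}.
\]
The second set is closed and convex because $V^N-h_j$ is continuous and
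concave.  The monotonicity in $N$ and both intersection formulas follow
from $V^N\downarrow V$.  The union formula follows from $h=\min_jh_j$.

Lemma~\ref{L:half} gives $V\ge\min\{h,g\}$.  Hence $\Gamma^{(j)}$
contains $\{h_j\le\min\{h,g\}\}$, which contains $e_j$ because
$h_j(e_j)=0$.  Finally, let $\lambda=c/(c+a_{01})\in(0,1]$.  At the
point $\lambda e_0+(1-\lambda)e_1$ we have
$h\le h_1=\lambda a_{01}=c(1-\lambda)=g$.  So this point lies in
$\Gamma$, and it is none of $e_1,\ldots,e_M$.  \qed

\subsection{Proof of Theorem \ref{T:optimal}}

Put $U_n\triangleq A_n+V(\Pi_n)$.  Outside $\Gamma$ we have $V<h$, so
Lemma~\ref{L:half} forces
\begin{equation}\label{eq:off}
  g+\T V\le V\qquad\text{on }S^M\setminus\Gamma .
\end{equation}
Thus $\E_\pi[U_{n+1}\mid\F_n]\le U_n$ on $\{\sigma>n\}$, and
$(U_{n\wedge\sigma})$ is a supermartingale starting from $V(\pi)$.  Since
$V\ge0$, and $V=h$ on $\Gamma$,
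\[
  U_{n\wedge\sigma}\ \ge\ A_{n\wedge\sigma}+\II{\sigma\le n}h(\Pi_\sigma)
  \ \uparrow\ A_\sigma+\II{\sigma<\infty}h(\Pi_\sigma).
\]
By \eqref{eq:restart}, the limit has expectation $R(\pi,\delta^*_\pi)$.
The definition of $V$ and monotone convergence now give
\[
  V(\pi)\le R(\pi,\delta^*_\pi)
  \le\lim_{n\to\infty}\E_\pi U_{n\wedge\sigma}\le V(\pi).
\]
Equality holds throughout.  Together with \eqref{eq:mean} and
$V\le\|h\|$, this proves (c) and (b).  It also shows that the
nonincreasing sequence $\E_\pi U_{n\wedge\sigma}$ is constant, so
$(U_{n\wedge\sigma})$ is a martingale.

For (a), it remains to check that $\gamma_n=-U_n$.  Let $\tau\in C_n$,
and let $\delta$ stop at $\tau$ with the best report.  By
\eqref{eq:restart},
\[
  -\E_\pi[Y_\tau\mid\F_n]
  =A_n+R\bigl(\Pi_n,\delta^{(X_1,\ldots,X_n)}\bigr)\ge U_n .
\]
If $\tau=\inf\{k\ge n:\Pi_k\in\Gamma\}$, then \eqref{eq:filter} shows
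that $\delta^{(X_1,\ldots,X_n)}=\delta^*_{\Pi_n}$.  Parts (b) and (c)
hold for every prior.  So $\E_\pi[\tau-n\mid\F_n]\le K$, whence
$\tau\in C_n$, and the last display is an equality for this $\tau$.
\qed

\subsection{Proof of Corollary \ref{C:bellman}}

For $N=\infty$, the first assertion is Theorem~\ref{T:optimal}(b).  For
finite $N$, we have $\sigma_N\le N$ because $\Gamma_0=S^M$.  By
Lemma~\ref{L:half}, the process $A_n+V^{N-n}(\Pi_n)$, $0\le n\le N$,
stopped at $\sigma_N$, is a supermartingale.  Hence
$V^N(\pi)\ge\E_\pi[A_{\sigma_N}+h(\Pi_{\sigma_N})]$, and the right side
is the risk of the proposed strategy.

Now let $1\le N\le\infty$, and stop at
$\inf\{n\ge1:\Pi_n\in\Gamma_{N-n}\}$ with the best report.  After the
first observation, this is the optimal strategy for the prior $\Pi_1$
and the deadline $N-1$.  By \eqref{eq:step}, its risk is
$g(\pi)+(\T V^{N-1})(\pi)$.  Thus $V^N\le g+\T V^{N-1}$.  Combine this
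with $V^N\le h$ and Lemma~\ref{L:half}.  \qed

\subsection{Proof of Corollary \ref{C:rate}}

Let $W(\pi)\triangleq V(\pi)/c+\pi_0/p$, so that $0\le W\le K$.  The
operator $\T$ sends the function $\pi_0$ to $(1-p)\pi_0$.  By
\eqref{eq:off}, outside $\Gamma$ we have
\[
  0\le\T W\le\frac Vc-(1-\pi_0)+\frac{(1-p)\pi_0}{p}
  =W-1\le\Bigl(1-\frac1K\Bigr)W,
\]
and in particular $W\ge1$ there.  Put
$w_n\triangleq\E_\pi[W(\Pi_n)\II{\sigma>n}]$.  Then $w_0\le K$ and
\[
  w_{n+1}\le\E_\pi\bigl[(\T W)(\Pi_n)\II{\sigma>n}\bigr]
  \le\Bigl(1-\frac1K\Bigr)w_n .
\]
Therefore $\P_\pi\{\sigma>N\}\le w_N\le K(1-1/K)^N$.  The second bound
follows from \eqref{eq:trunc} with $\delta=\delta^*_\pi$.  \qed

\end{document}
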